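\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pro}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rema}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hilbert function of toric complete intersections]
{Lagrange polynomials and the multigraded Hilbert function
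of toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{toric varieties, multigraded Hilbert function, sparse
interpolation, evaluation codes}

\begin{abstract}
Let $Y$ be a reduced zero-dimensional complete intersection in the dense
torus of a complete simplicial toric variety. We give an elementary proof
of the theorem of \c{S}ahin and Soprunov on the multigraded Hilbert
function of $Y$. Its main assertion, stabilization at the sum of the
degrees of the equations, follows from an explicit formula for the Lagrange
polynomials of $Y$. No mixed volumes, Ehrhart theory or sheaf cohomology
are used. The same argument removes the semi-ampleness hypothesis and gives
a larger region of stabilization.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\K$ and an $n$-dimensional complete
simplicial toric variety $X$ over $\K$. Its homogeneous coordinate ring
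$S=\K[x_1,\dots,x_r]$ is graded by the class group $\cA$, and the monomials
of degree $\alpha$ correspond to the points of the lattice $M=\Z^n$ in a
polytope $P_\alpha$. A finite subset $Y$ of the dense torus $\T^n$ has a
homogeneous vanishing ideal $I(Y)\subset S$ and a Hilbert function
$H_Y(\alpha)=\dim_\K(S/I(Y))_\alpha$. The purpose of this note is to give a
simple proof of the main theorem of \c{S}ahin and Soprunov \cite{SS}, in
the following stronger form.

\begin{main}
Suppose that $Y\subset\T^n$ is a reduced complete intersection in $X$, and
that $I(Y)=\la F_1,\dots,F_n\ra$ with $F_i$ homogeneous of degree
$\alpha_i$. Then, for every $\alpha\in\cA$,
\begin{equation}\label{e:formula}
H_Y(\alpha)=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}\,
|P_{\alpha-\alpha_J}\cap M|,\qquad \alpha_J=\sum_{i\in J}\alpha_i .
\end{equation}
In addition:
\begin{enumerate}
\item[(\textbf{i})] $H_Y(\alpha)=|P_\alpha\cap M|$ if
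$\alpha\not\succeq\alpha_i$ for every $i$;
\item[(\textbf{ii})] $H_Y(\alpha)\le H_Y(\alpha')$ if
$\alpha\preceq\alpha'$;
\item[(\textbf{iii})] $H_Y(\alpha)=|Y|$ if
$\alpha\succeq\alpha_1+\dots+\alpha_n$ and, more generally, if
$\dim P_{\alpha-\rho}=n$.
\end{enumerate}
\end{main}

Here $\alpha\preceq\alpha'$ means that $\alpha'-\alpha$ belongs to the
monoid $\N\beta$ generated by the degrees $\beta_j=\deg x_j$, and
$\rho=\sum_i\alpha_i-\sum_j\beta_j$ is the critical degree. The theorem in
\cite{SS} assumes that the $\alpha_i$ are semi-ample and does not have the
last clause of (\textbf{iii}).

Formula \eqref{e:formula} and parts (\textbf{i}) and (\textbf{ii}) take a
few lines, and we prove them essentially as in \cite{SS}. The difficulty
lies in (\textbf{iii}). The proof in \cite{SS} identifies $|Y|$ with a
mixed volume by toric intersection theory, and recovers that mixed volume
from \eqref{e:formula} by means of the multivariate Ehrhart polynomial. The
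shortest earlier route that we know applies Demazure's vanishing theorem
\cite[Theorem~9.2.3]{CLS} to the Koszul complex of sheaves on $X$. For this
cohomological approach, which also handles multiple points and points
outside the torus, see Maclagan and Smith \cite{MS} and Bender and Telen
\cite[Section~4]{BT}. Both routes rest on substantial theorems, and both
use semi-ampleness.

We argue directly. The equality $H_Y(\alpha)=|Y|$ says that each $p\in Y$
has a Lagrange polynomial of degree $\alpha$, that is, one vanishing on
$Y\setminus\{p\}$ but not at $p$. (Telen \cite{Te} studies regularity from
this point of view.) We write such a polynomial down: expand the toric
Jacobian at $p$ as a linear combination of determinants of exponent
vectors, and replace each determinant by the signed sum of the monomials in
the corresponding parallelepiped. The result vanishes at the other points
because a line that enters a cube also leaves it.

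The model for this construction is Kronecker's interpolation formula for
dense systems, which is recalled in \cite[Section~2]{So}. For generic
sparse systems over $\mathbb C$ with $n$-dimensional Newton polytopes,
Soprunov \cite[Section~3]{So} deduced the existence of interpolating
polynomials supported in the Minkowski sum from Khovanskii's toric
Euler--Jacobi theorem and its inversion. The generic translation of the
Minkowski sum that we use is an idea of Canny and Emiris \cite{CE}. Our
Lemma~\ref{L:cramer}(b) is a generating function version of the classical
fact that a zonotope with $n+1$ generators in $\R^n$ is tiled both by the
upper and by the lower facets of a cube (see \cite{RZ} for zonotopal
tilings). Its analogue for cones is the Shintani cocycle relation
\cite{Hi,CDG}. We have not seen the resulting formula \eqref{e:g} in the
literature.

Section~\ref{S:prel} translates the problem into the language of Laurent
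polynomials. The theorem is proved in Section~\ref{S:mhf}, as
Propositions~\ref{P:basic} and~\ref{P:formula} and Theorem~\ref{T:bound}.
Section~\ref{S:codes} records the consequence for evaluation codes.

\section{Preliminaries}\label{S:prel}

From toric geometry we need only the definition of $S$ and of its grading
\cite{Cox}. Inequalities between vectors are read coordinatewise, and
$\one$ denotes the vector $(1,\dots,1)$ of the appropriate length.

Let $v_1,\dots,v_r\in\Z^n$ be the primitive generators of the rays of the
fan of $X$, and let $\phi:\R^n\to\R^r$ be the injective map
$\phi(m)=(\la m,v_1\ra,\dots,\la m,v_r\ra)$. Then $\cA=\Z^r/\phi(M)$, and
the degree of $x^b$ is the class of $b$. For $b\in\Z^r$ put
\[
P_b=\{m\in\R^n:\phi(m)\ge -b\}.
\]
Up to a lattice translation, this polytope depends only on the class
$\alpha$ of $b$, and it is also written $P_\alpha$. Note that
$\alpha\preceq\alpha'$ exactly when these degrees have representatives
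$b\le b'$.

Setting $t^m=x^{\phi(m)}$ identifies the coordinate ring
$L=\K[t_1^{\pm1},\dots,t_n^{\pm1}]$ of $\T^n=(\K^*)^n$ with the degree zero
part of $\K[x_1^{\pm1},\dots,x_r^{\pm1}]$. For $Q\subseteq\R^n$, let
$\cL(Q)\subseteq L$ be the span of the $t^m$ with $m\in Q\cap M$. If $b$
represents $\alpha$, then
\begin{equation}\label{e:S}
S_\alpha=x^b\cL(P_b),\qquad \dim_\K S_\alpha=|P_\alpha\cap M|.
\end{equation}

Throughout, $Y$ is a nonempty finite subset of $\T^n$ with its reduced
structure. The ideal $I(Y)$ is spanned by the homogeneous polynomials
vanishing on $Y$; it is the radical saturated ideal used in \cite{SS}.
Thus $x^bf\in S_\alpha$ lies in $I(Y)$ if and only if $f|_Y=0$, and so
\begin{equation}\label{e:H}
H_Y(\alpha)=\dim_\K\{f|_Y: f\in\cL(P_b)\}.
\end{equation}
As in \cite{SS}, $Y$ is called a \emph{complete intersection} if $I(Y)$ is
generated by a regular sequence of $n$ homogeneous polynomials.

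\begin{defi}
A common zero $p\in\T^n$ of $f_1,\dots,f_n\in L$ is \emph{simple} if the
differentials $df_1(p),\dots,df_n(p)$ are linearly independent.
\end{defi}

\begin{lm}\label{L:simple}
Suppose that $I(Y)=\la F_1,\dots,F_n\ra$, where $F_i=x^{b_i}f_i$ and
$f_i\in L$. Then every $p\in Y$ is a simple zero of $f_1,\dots,f_n$.
\end{lm}

\begin{proof}
Fix $j$ and let $h=\prod_z(t_j-z)$, where $z$ runs over the distinct $j$-th
coordinates of the points of $Y$. For large $b$ we have $x^bh\in I(Y)$, so
$x^bh=\sum_i G_iF_i$ with $G_i$ homogeneous of degree $\deg x^{b-b_i}$.
Division by $x^b$ gives $h\in\la f_1,\dots,f_n\ra\subset L$. Hence $dh(p)$,
which is a nonzero multiple of $dt_j$, lies in the span of the $df_i(p)$.
As $j$ is arbitrary, this span has dimension $n$.
\end{proof}

\section{The multigraded Hilbert function}\label{S:mhf}

\subsection{General behavior}
Parts (\textbf{i}) and (\textbf{ii}) hold for every finite $Y\subset\T^n$.

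\begin{pro}\label{P:basic}
Let $I(Y)$ have homogeneous generators $F_i$ of degrees $\alpha_i$.
\begin{enumerate}
\item[(\textbf{i})] If $\alpha\not\succeq\alpha_i$ for every $i$, then
$H_Y(\alpha)=|P_\alpha\cap M|$.
\item[(\textbf{ii})] If $\alpha\preceq\alpha'$, then
$H_Y(\alpha)\le H_Y(\alpha')$.
\end{enumerate}
\end{pro}

\begin{proof}
(\textbf{i}) We have $I(Y)_\alpha=\sum_iS_{\alpha-\alpha_i}F_i=0$, and
\eqref{e:S} applies.

(\textbf{ii}) Choose representatives $b\le b'$. Then $P_b\subseteq P_{b'}$,
and \eqref{e:H} applies.
\end{proof}

\subsection{Lagrange polynomials}
Call $u\in\R^n$ \emph{generic} if it lies on no affine hyperplane defined
over $\Q$. There are countably many such hyperplanes, so generic points are
dense. For generic $u$, lattice vectors $a_i$ and real numbers $\lambda_i$,
\begin{equation}\label{e:generic}
u+\sum_i\lambda_ia_i\in M\quad\Longrightarrow\quad
\text{the $a_i$ with $\lambda_i\notin\Z$ span $\R^n$},
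\end{equation}
since otherwise $u$ would lie in a lattice translate of a proper rational
subspace.

Fix a generic $u$. For $a_1,\dots,a_n\in M$ let
$\Pi(a_1,\dots,a_n)=\{\sum_i\lambda_ia_i:0\le\lambda_i\le1\}$, and define a
Laurent polynomial with integer coefficients by
\[
[a_1,\dots,a_n]=\sgn\det(a_1,\dots,a_n)
\sum_{m\in(u+\Pi(a_1,\dots,a_n))\cap M}t^m ,
\]
where $\sgn0=0$. This bracket refines the determinant and obeys a form of
Cramer's rule.

\begin{lm}\label{L:cramer}
Let $a_0,a_1,\dots,a_n\in M$.
\begin{enumerate}
\item[(a)] The value of $[a_1,\dots,a_n]$ at $t=\one$ is
$\det(a_1,\dots,a_n)$.
\item[(b)] $\displaystyle\sum_{i=0}^n(-1)^i\,(t^{a_i}-1)\,
[a_0,\dots,\widehat{a_i},\dots,a_n]=0$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) We may assume that the determinant is nonzero. The translates of
$u+\Pi(a_1,\dots,a_n)$ by $\Lambda=\Z a_1+\dots+\Z a_n$ tile $\R^n$, and by
\eqref{e:generic} their boundaries avoid $M$. So each tile contains
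$|M/\Lambda|=|\det(a_1,\dots,a_n)|$ lattice points.

(b) Put $d_i=(-1)^i\det(a_0,\dots,\widehat{a_i},\dots,a_n)$, so that
$\sum_i d_ia_i=0$ by Cramer's rule. We may assume that
$d=(d_0,\dots,d_n)\ne0$, as otherwise all the brackets vanish. Fix
$m\in M$. Then
\[
\ell=\Big\{\lambda\in\R^{n+1}: u+\sum_{i=0}^n\lambda_ia_i=m\Big\}
\]
is a line with direction $d$. By \eqref{e:generic}, a point of $\ell$ has
at most one integer coordinate, and its coordinate $\lambda_i$ can be an
integer only if $d_i\neq0$. So $\ell$ can meet the boundary of the cube
$[0,1]^{n+1}$ only transversally, at interior points of facets.

For $\varepsilon\in\{0,1\}$, the line meets the facet
$\lambda_i=\varepsilon$ if and only if
\[
m\in\varepsilon a_i+u+\Pi(a_0,\dots,\widehat{a_i},\dots,a_n).
\]
The coefficient of $t^m$ in (b) is therefore a sum over the facets met by
$\ell$, in which the facet $\lambda_i=1$ counts $\sgn d_i$ and the facet
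$\lambda_i=0$ counts $-\sgn d_i$. In other words, moving along $\ell$ in
the direction $d$, we count $-1$ on entering the cube and $+1$ on leaving
it. The total is $0$.
\end{proof}

\begin{pro}\label{P:lagrange}
Let $Q_1,\dots,Q_n\subset\R^n$ be convex, let $f_i\in\cL(Q_i)$, and let
$p\in\T^n$ be a simple zero of $f_1,\dots,f_n$. For every generic $u$ there
is $g\in\cL(u+Q_1+\dots+Q_n)$ that is nonzero at $p$ and vanishes at all
other common zeros of $f_1,\dots,f_n$ in $\T^n$.
\end{pro}

\begin{proof}
After rescaling the variables we may assume that $p=\one$. After dividing
each $f_i$ by one of its monomials and translating $Q_i$ accordingly, we
may assume that $0\in Q_i$; this changes the required $g$ only by a
monomial factor. Write $f_i=\sum_ac_{i,a}t^a$. Since $f_i(\one)=0$, we also
have
\begin{equation}\label{e:f}
f_i=\sum_ac_{i,a}(t^a-1).
\end{equation}
With each $a_i$ running over the exponents of $f_i$, put
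\begin{equation}\label{e:g}
g=\sum_{a_1,\dots,a_n}c_{1,a_1}\cdots c_{n,a_n}\,[a_1,\dots,a_n].
\end{equation}

The segment from $0$ to $a_i$ lies in $Q_i$, so
$g\in\cL(u+Q_1+\dots+Q_n)$. By Lemma~\ref{L:cramer}(a) and the
multilinearity of the determinant,
\[
g(\one)=\det\Big(\sum_ac_{1,a}\,a,\ \dots,\ \sum_ac_{n,a}\,a\Big)
=\det\Big(\frac{\partial f_i}{\partial t_j}(\one)\Big)\ne0 .
\]

Finally, take for $a_0$ the $j$-th standard basis vector, multiply the
identity of Lemma~\ref{L:cramer}(b) by $c_{1,a_1}\cdots c_{n,a_n}$, and sum
over $a_1,\dots,a_n$. The term $i=0$ gives $(t_j-1)g$. For $i\ge1$ the
bracket in the $i$-th term does not involve $a_i$, so by \eqref{e:f} the
sum over $a_i$ produces the factor $f_i$. Hence
\[
(t_j-1)\,g\in\la f_1,\dots,f_n\ra\qquad\text{for }j=1,\dots,n.
\]
A common zero $q\ne\one$ has $q_j\neq1$ for some $j$, and therefore
$g(q)=0$.
\end{proof}

\begin{ex}
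Over $\mathbb C$, the common zeros of $f_1=t_1+t_2-2$ and
$f_2=t_1t_2+2t_1-3$ are $p=(1,1)$ and $q=(3,-1)$. Let $e_1,e_2$ be the
standard basis. For generic $u$ with $-1<u_1<u_2<0$, formula \eqref{e:g}
reads
\[
g=[e_1,e_1+e_2]+[e_2,e_1+e_2]+2[e_2,e_1]=1-t_2-2 .
\]
Thus $g(q)=0$, while $g(p)=-2$ is the Jacobian at $p$.
\end{ex}

\subsection{The case of complete intersections}
From now on $Y\subset\T^n$ is a complete intersection and
$I(Y)=\la F_1,\dots,F_n\ra$ with $F_i\in S_{\alpha_i}$. No condition is
imposed on the degrees $\alpha_i$.

\begin{pro}\label{P:formula}
Formula \eqref{e:formula} holds for every $\alpha\in\cA$.
\end{pro}

\begin{proof}
If a proper ideal of a Noetherian ring contains a regular sequence of
length $n$, then the Koszul complex on any $n$ generators of the ideal
resolves the quotient ring \cite[Theorem~17.4]{Ei}. In degree $\alpha$, the
$s$-th term of the Koszul complex on $F_1,\dots,F_n$ is
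$\bigoplus_{|J|=s}S_{\alpha-\alpha_J}$. Take the alternating sum of
dimensions and use \eqref{e:S}.
\end{proof}

It remains to prove part (\textbf{iii}).

\begin{tm}\label{T:bound}
If $\dim P_{\alpha-\rho}=n$, then $H_Y(\alpha)=|Y|$. This is the case for
every $\alpha\succeq\alpha_1+\dots+\alpha_n$.
\end{tm}

\begin{proof}
Let $b$ represent $\alpha$, and write $F_i=x^{b_i}f_i$ with
$f_i\in\cL(P_{b_i})$. Then $c=b-\sum_ib_i+\one$ represents $\alpha-\rho$.
Choose a generic $u$ in the interior of $P_c$, so that $\phi(u)>-c$ in
every coordinate. Any lattice point $m\in u+P_{b_1}+\dots+P_{b_n}$
satisfies
\[
\phi(m)>-c-\sum_ib_i=-b-\one
\]
in every coordinate, and hence $\phi(m)\ge-b$ by integrality. Thus
$\cL(u+P_{b_1}+\dots+P_{b_n})\subseteq\cL(P_b)$. By Lemma~\ref{L:simple}
and Proposition~\ref{P:lagrange}, for each $p\in Y$ some element of
$\cL(P_b)$ vanishes on $Y\setminus\{p\}$ but not at $p$. The restrictions
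of these elements form a basis of the space of functions on $Y$, so
$H_Y(\alpha)=|Y|$ by \eqref{e:H}.

If $\alpha\succeq\alpha_1+\dots+\alpha_n$, we can choose $b\ge\sum_ib_i$.
Then $c\ge\one$, and the origin is an interior point of $P_c$.
\end{proof}

\begin{rema}
An example in \cite[Section~3]{SS} shows that $H_Y(\alpha)=|Y|$ can fail
when $P_{\alpha-\rho}$ is only required to contain a lattice point. When
$Y$ is a single point, $S/I(Y)$ is the monoid algebra of $\N\beta$, and
Theorem~\ref{T:bound} corresponds to the known description of a Frobenius
vector of a complete intersection affine semigroup \cite{AGO}.
\end{rema}

\section{Application to evaluation codes}\label{S:codes}

Let $\K=\overline{\F}_q$ and $Y\subseteq(\F_q^*)^n$, and let $b$ represent
$\alpha$. Up to equivalence, the evaluation code $\cC_{\alpha,Y}$ of
\cite{SS} is the row space over $\F_q$ of the matrix $(p^m)$, whose rows
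are indexed by $m\in P_b\cap M$ and whose columns are indexed by $p\in Y$.
The dimension formula of \cite[Section~4]{SS} now holds without
semi-ampleness.

\begin{coro}
If $Y\subseteq(\F_q^*)^n$ is a complete intersection as above, then
$\dim_{\F_q}\cC_{\alpha,Y}$ is the right-hand side of \eqref{e:formula}.
If $\dim P_{\alpha-\rho}=n$, then the code is trivial, that is,
$\cC_{\alpha,Y}=\F_q^{|Y|}$.
\end{coro}

\begin{proof}
The matrix has the same rank over $\F_q$ as over $\K$, and this rank is
$H_Y(\alpha)$ by \eqref{e:H}. Apply Proposition~\ref{P:formula} and
Theorem~\ref{T:bound}.
\end{proof}

\begin{ex}
We revisit an example from \cite[Section~4]{SS}. On the Hirzebruch surface
$\mathcal H_2$ the variables $x,y,z,w$ have degrees $(1,0)$, $(-2,1)$,
$(1,0)$, $(0,1)$. The ideal $\la x^2-z^2,\ z^8y^4-w^4\ra$ is the ideal of
eight points of $(\F_5^*)^2$. Here $\alpha_1+\alpha_2=(2,4)$ and
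$\rho=(2,2)$. The polygon
\[
P_{(k,l)}=\{m\in\R^2: 0\le m_2\le l,\ \ 0\le m_1\le k+2m_2\}
\]
is two-dimensional exactly when $l\ge1$ and $k+2l\ge1$, that is, when
$(k,l)\succeq(-1,1)$. So the code is trivial for all $\alpha\succeq(1,3)$,
whereas the bound $\alpha_1+\alpha_2$ covers only $\alpha\succeq(2,4)$. The
region $(1,3)+\N\beta$ is precisely the one found by computation
in~\cite{SS}.
\end{ex}

\end{document}
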